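\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Proof}{\noindent {\it Proof}.\ \ }
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{{\rm (\arabic{enumi})}}

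\title[Base points and obstructions]{Base points and obstructions to deforming curves lying on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that base points of the residual series $|K_C(-1)|$ force the Hilbert scheme $\Hilb^{sc}\PP^n$ of smooth connected curves to be non-reduced: a component whose general member has $m$ such base points and $h^1(\cO_C(1))\ge2$ has multiplicity at least $2^m$. We then compute the obstructions of all orders for sufficiently positive curves $C$ on a non-special surface $S\subset\PP^n$, $n\ge5$, meeting each of $m$ exceptional lines once. Under a non-degeneracy condition along the lines, $C$ is stably degenerate. If also $H^1(N_{C/S})=0$, the Hilbert scheme at $[C]$ is formally the product of the Hilbert-flag scheme and $m$ copies of $\Spec k[a,b]/(a,b)^2$. This gives non-reduced components from surfaces in every birational class, and components of multiplicity exactly $3^m$ from del Pezzo surfaces of degree $5$ to $8$. For rational surfaces in $\PP^4$ the primary obstruction has a non-trivial zero, and we obtain non-reduced components from an obstruction of order three.
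\end{abstract}

\maketitle

\section{Introduction}

Let $\Hilb^{sc}\PP^n$ be the Hilbert scheme of smooth connected curves in $\PP^n$. Mumford \cite{Mumford} found a generically non-reduced component of $\Hilb^{sc}\PP^3$ formed by curves on cubic surfaces. His example was extended by Kleppe \cite{Kleppe} and Ellia \cite{Ellia}, and Mukai and Nasu \cite{MN} explained it by deformations of the surface with a pole along a $(-1)$-curve. By Vakil \cite{Vakil}, every singularity type occurs when $n$ is allowed to vary. For curves on a given surface in $\PP^n$, $n\ge4$, much less is known; see \cite{CLM,CIK} for examples related to cones. Nasu has treated complete intersections of quadrics with one distinguished line: quartic del Pezzo surfaces in \cite{Nasu1}, and $K3$ surfaces and surfaces of general type in \cite{Nasu2}. These papers compute the primary obstruction from the equations of the surface, and they leave the multiplicity of the non-reduced components undetermined.

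We have two aims. One is to find a cause of non-reducedness that can be read off from the curve alone. The other is to determine the complete local ring of the Hilbert scheme, with no equations for the surface and with any number of lines. Our first result involves no surface.

\begin{thm}\label{thm:main1}
Let $Z$ be an irreducible component of $\Hilb^{sc}\PP^n$, $n\ge3$, with general member $C$. If $h^1(\cO_C(1))\ge2$ and the base divisor of $|K_C(-1)|$ has degree $m$, then $Z$ has multiplicity at least $2^m$.
\end{thm}

Such base points arise from exceptional lines on a surface containing $C$. We work in the following setting.
\begin{itemize}
\item[(S1)] $S\subset\PP^n$ is a smooth, non-degenerate, linearly normal surface whose hyperplane class $H$ satisfies $H^1(S,H)=H^2(S,H)=0$.
\item[(S2)] $E_1,\dots,E_m$ ($m\ge1$) are disjoint lines on $S$ with $E_i^2=-1$, and each subscheme $2E_i\subset S$ spans a $\PP^4$. We put $E=\sum E_i$, and $\pi:S\to Y$ is the contraction of $E$.
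\item[(S3)] $C\subset S$ is a smooth connected curve with $C.E_i=1$ for all $i$. Then $K_S+C-H-E\sim\pi^*A$ for a divisor $A$ on $Y$. We assume that $A$ is very ample and that $H^1(Y,A)=H^2(Y,A)=0$.
\end{itemize}
The condition on $2E_i$ is automatic if $S$ is cut out by quadrics. We put $p_i=C\cap E_i$ and regard $3p_i$ as a subscheme of $C$. The Hilbert-flag scheme of pairs $C\subset S$ is denoted by $\HF\PP^n$. As in \cite{Nasu1}, $C$ is called {\em stably degenerate} if all its small global deformations lie on deformations of $S$.

\begin{thm}\label{thm:main2}
Assume {\rm (S1)--(S3)}. Suppose that $H^j(S,N_S(3E-C))=0$ for $j=0,1$, and that for each $i$ the span of $2E_i$ does not contain $3p_i$ (so $n\ge5$).
\begin{enumerate}
\item The map $\widehat\cO_{\Hilb\PP^n,[C]}\to\widehat\cO_{\HF\PP^n,(C,S)}$ is surjective with kernel $\fe_1+\dots+\fe_m$, where each ideal $\fe_i$ is generated by two elements and $\fe_i^2=0$. Thus $C$ is stably degenerate. Every component of $\Hilb^{sc}\PP^n$ through $[C]$ has multiplicity at least $2^m$.
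\item If moreover $H^1(N_{C/S})=0$, then
$$
\widehat\cO_{\Hilb\PP^n,[C]}\simeq\widehat\cO_{\HF\PP^n,(C,S)}\otimes_k\bigl(k[a,b]/(a,b)^2\bigr)^{\otimes m}.
$$
\end{enumerate}
\end{thm}

The surface $S$ is allowed to be obstructed. The hypotheses of (1) can be met with any smooth projective surface as $Y$ and any $m$ (Remark~\ref{rmk:existence}). For del Pezzo surfaces they follow from a numerical condition.

\begin{cor}\label{cor:delpezzo}
Let $S\subset\PP^n$ be a smooth del Pezzo surface of degree $n\ge5$, and $E=E_1+\dots+E_m$ a sum of $m\ge1$ disjoint lines on $S$. Let $C$ be a general member of a class such that $C.E_i=1$ for all $i$ and $C+3K_S-3E$ is nef. If $C$ has degree $d$ and genus $g$, then
$$
\widehat\cO_{\Hilb\PP^n,[C]}\simeq k[[t_1,\dots,t_{d+g+n^2+9}]]\otimes_k\bigl(k[a,b]/(a,b)^2\bigr)^{\otimes m}.
$$
In particular these curves are dense in a component of multiplicity $3^m$.
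\end{cor}

\begin{ex}
Let $S\subset\PP^5$ be the quintic del Pezzo surface, $E$ a line and $F$ a conic on $S$ with $E.F=1$. The general member of $|-3K_S+3E+F|$ has degree $20$ and genus $27$. It lies on a component of $\Hilb^{sc}\PP^5$ of dimension $81$ and multiplicity $3$, and the tangent space there has dimension $83$.
\end{ex}

In $\PP^4$ the condition on $3p_i$ cannot hold, and the obstructions behave differently.

\begin{thm}\label{thm:main3}
Assume {\rm (S1)--(S3)} with $n=4$ and $S$ rational. Suppose that $H^1(N_{C/S})=0$, that $H^j(S,N_S(4E-C))=0$ for $j=0,1$, and that for each $i$ the tangent plane of $S$ at $p_i$ does not contain $3p_i$.
\begin{enumerate}
\item Some first order deformation of $C$ lies on no first order deformation of $S$ and nevertheless lifts to the second order.
\item The deformations of $C$ lying on deformations of $S$ are dense in a component of $\Hilb^{sc}\PP^4$, whose multiplicity is between $3^m$ and $4^m$.
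\end{enumerate}
\end{thm}

Part (1) shows that \cite[Theorem~4.4(2)]{Nasu1} needs a correction; see Remark~\ref{rmk:correction}. We do not claim that our vanishing hypotheses are optimal. In particular we do not reach the sharp genus bound expected in \cite{Nasu1}.

The proofs exchange $\cO_C(1)$ for $K_C(-1)$, which has the same deformation theory by Serre duality. A deformation of the residual series is a deformation of the map $C\to Y\subset\PP^r$ given by $|A|$, with simple poles at the $p_i$. Theorem~\ref{thm:main1} comes from the fact that a Schiffer variation creates only simple poles. For Theorem~\ref{thm:main2} we show that the deformed map stays on a deformation of $Y$. A residue $\eps$ then produces a double pole, whose coefficient is the second fundamental form of $Y$ evaluated on $\eps\otimes\eps$, and so $\eps\otimes\eps=0$.

The use of poles goes back to \cite{MN}, where it is the surface that acquires them, and the vanishing of $H^1(N_S(3E-C))$ is also used in \cite{Nasu1}. Theorem~\ref{thm:main1} is akin to the lemma of Arbarello and Cornalba \cite{AC} on the torsion of the normal sheaf. Our maps with poles are quasimaps (cf.~\cite{CKM}), and their local description resembles Drinfeld's model for formal arcs \cite{Drinfeld}.

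Section~\ref{sec:prelim} collects facts on special line bundles and compares the two embeddings given by $H$ and $A$. Theorem~\ref{thm:main1} is proved in \S\ref{sec:schiffer}, and the remaining results in \S\ref{sec:obstructed}.

\medskip
\paragraph{\bf Notation and Conventions}
The ground field $k$ is algebraically closed of characteristic $0$. The {\em multiplicity} of a component is the length of the local ring at its generic point. We write $N_S$ and $N_C$ for the normal bundles in $\PP^n$. The letter $R$ denotes an Artin local $k$-algebra with residue field $k$, and $R\to R/I$ is {\em small} if $\fm_RI=0$. The coefficient of $z^j$ in a series $f$ is $[z^j]f$. For standard deformation theory we refer to \cite{Sernesi}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Special line bundles and their base points}\label{subsec:special}

Let $C$ be a smooth curve of genus at least $2$, $L$ a line bundle on $C$, and $M=K_C\otimes L^{-1}$. The deformations $(\cC,\mathcal L)$ of $(C,L)$ are pro-represented by a power series ring $\Gamma$. We always put $\cM=\omega_{\cC/R}\otimes\mathcal L^{-1}$. The cohomology of the universal $\cM$ is computed by a minimal complex $H^0(M)\otimes\Gamma\to H^1(M)\otimes\Gamma$, that is, by a linear map
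$$
\Phi:H^0(M)\otimes H^0(L)\longrightarrow\fm_\Gamma .
$$
By relative duality the transposed complex computes the cohomology of $\mathcal L$. Put $\Lambda=\Gamma/(\operatorname{im}\Phi)$. We use the following standard facts (cf.~\cite[Chap.~XXI]{ACG}).
\begin{itemize}
\item[(P1)] $\Lambda$ pro-represents the deformations to which all sections of $L$ extend, or equivalently all sections of $M$. For these, $H^0(\mathcal L)$ and $H^0(\cM)$ are free and commute with base change. If $C\subset\PP^n$ is embedded by the complete series $|L|$, then $\widehat\cO_{\Hilb\PP^n,[C]}$ is a power series ring over $\Lambda$.
\item[(P2)] $\Phi(\xi)\in\fm_\Gamma^2$ if and only if $\xi$ vanishes doubly along the diagonal of $C\times C$. If $|L|$ embeds $C$, these $\xi$ form the space $H^0(N_C^\vee\otimes K_C)=H^1(N_C)^\vee$.
\item[(P3)] Let $R\to R/I$ be small, and suppose that $\Gamma\to R$ induces a map $\Lambda\to R/I$. Then the image of $\Phi(\sum w_l\otimes v_l)$ in $I$ is $\pm\sum\langle o(w_l),v_l\rangle$, where $o(w)\in H^1(M)\otimes I$ is the obstruction to extending $w$ over $R$.
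\end{itemize}

Let $p$ be a base point of $|M|$ at which some section $w_0$ has a simple zero. Consider a deformation over a $\Lambda$-algebra $R$, with a linear choice of extensions $\tilde w$ of the sections $w$ of $M$. Near $p$, the zero scheme of $\tilde w_0$ is a section $\fp$ of $\cC\to\Spec R$, with local equation $z$, say. We can write
\begin{equation}\label{eqn:residue}
\tilde w/\tilde w_0=\gamma(w)+\eps(w)/z,\qquad\gamma(w)\in\cO_{\cC,p},\quad\eps(w)\in\fm_R .
\end{equation}
We call the $\eps(w)$ the {\em residues} at $p$, and denote by $\fe_p$ the ideal they generate. The base scheme of $\cM$ near $p$ is $\Spec R/\fe_p$. Hence $\fe_p$ is independent of the choices, and is the extension of an ideal of $\Lambda$, denoted by the same symbol.

\subsection{Exceptional lines and the adjoint model}\label{subsec:adjoint}

\begin{lem}\label{lem:line}
Let $\ell$ be a line with $\ell^2=-1$ on a smooth surface $S\subset\PP^n$, $n\ge4$. Then $2\ell$ spans a $\PP^4$ if and only if $N_S^\vee(H)|_\ell\simeq\cO(-1)^{2}\oplus\cO^{n-4}$. This holds if $S$ is cut out by quadrics.
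\end{lem}
\Proof The bundle $N_S^\vee(H)|_\ell$ is the kernel of the surjection
\begin{equation}\label{eqn:conormal}
H^0(\PP^n,\mathcal I_\ell(1))\otimes\cO_\ell\longrightarrow\cO_\ell(H-\ell)\simeq\cO(2).
\end{equation}
So it is $\cO(-1)^2\oplus\cO^{n-4}$ or $\cO(-2)\oplus\cO^{n-3}$, and its sections are the linear forms vanishing on $2\ell$. The second case is impossible if $N_S^\vee(2H)$ is globally generated. \qed

\medskip
Now assume (S1)--(S3). We put
$$
V=H^0(S,H),\quad W=H^0(Y,A),\quad y_i=\pi(E_i),\quad P=\textstyle\sum p_i .
$$
Let $\fm_i$ be the ideal of $y_i$, and $N$ the normal bundle of the embedding $Y\subset\PP^r$ given by $W$. We write $A$ for $\pi^*A$, and identify $C$ with its isomorphic image in $Y$. We take $L=\cO_C(H)$, so that $M=\cO_C(A+P)$.

Since $R\pi_*\cO_S(E)=\cO_Y$, Serre duality shows that $K_S-H$ and $H-C$ have no $H^0$ and no $H^1$. Therefore $H^0(L)=V$ and $H^0(M)=W$. In particular $C$ has genus at least $2$, it is embedded by $|L|$, and $P$ is the base divisor of $|M|$. We set $\fe_i=\fe_{p_i}$ and $\fe=\sum\fe_i$.

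The next lemma is the symmetry of the Gaussian map (cf.~\cite{Wahl}).

\begin{lem}\label{lem:symmetry}
We have $H^j(S,N_S^\vee(H+A))\simeq H^j(S,\pi^*N^\vee(H+A))$ for all $j$. For $j=0$ both groups are the space $\Xi\subset W\otimes V$ of tensors vanishing doubly along the diagonal $\Delta\subset S\times S$.
\end{lem}
\Proof Writing $\mathcal P^1$ for the bundle of $1$-jets, we have exact sequences
\begin{gather*}
0\to N_S^\vee(H+A)\to V\otimes\cO_S(A)\to\mathcal P^1_S(H)(A)\to0,\\
0\to\pi^*N^\vee(H+A)\to W\otimes\cO_S(H)\to(\pi^*\mathcal P^1_Y(A))(H)\to0 .
\end{gather*}
Both middle terms have cohomology $W\otimes V$, in degree $0$ only. The sheaf $(\pi^*\mathcal P^1_Y(A))(H)$ injects into $\mathcal P^1_S(A)(H)$ with cokernel $\Omega_{S/Y}(A+H)\simeq\bigoplus\cO_{E_i}(-1)$, which has no cohomology. Finally $\mathcal P^1_S(A)(H)$ and $\mathcal P^1_S(H)(A)$ are the two direct images of $(A\boxtimes H)|_{2\Delta}$. So the two long exact sequences can be identified. \qed

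\medskip
By Lemma~\ref{lem:line}, $N_S(\mu E-C)|_E$ has no sections for $\mu\ge2$. Thus if $H^0$ and $H^1$ of $N_S(\mu E-C)$ vanish for some $\mu\ge2$, they vanish for $\mu-1$. Since $K_S-H-A\sim E-C$, Lemma~\ref{lem:symmetry} and Serre duality give
\begin{equation}\label{eqn:vanishing}
H^0(\pi^*N(E-C))=H^1(\pi^*N(E-C))=0,\qquad H^2(\pi^*N(E-C))=\Xi^\vee
\end{equation}
under the hypotheses of either Theorem~\ref{thm:main2} or Theorem~\ref{thm:main3}.

We shall need a local description of $\Xi$. Write $H+E=\pi^*H'$ and fix $i$. As $H^1(S,H)=0$, there is a section $v_0$ of $H'$ which is non-zero at $y_i$ and zero at the other $y_j$. We trivialize $H'$ near $y_i$ by $v_0$. Then $V\subset\fm_i$, and (S2) says that $V\to\fm_i/\fm_i^3$ is surjective. So $V$ has a basis
$$
v_1=x,\quad v_2=y,\quad(v_3,v_4,v_5)\equiv(x^2,xy,y^2)\bmod\fm_i^3,\quad v_l\in\fm_i^3\ \ (l\ge6),
$$
where $x,y$ are local coordinates on $Y$. After subtracting multiples of $v_1$ and $v_3$ from $v_2$, we may assume that $x$ is a parameter on $C$ and that $y|_C=O(x^3)$. We trivialize $A$ near $y_i$ by a frame whose product with $v_0$ restricts to $dx$ under $\cO_C(A+H')\simeq K_C$. Put
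$$
c_l=[x^3]\,v_l|_C,\qquad u_l=(x\partial_x+y\partial_y-1)v_l .
$$
For $l\ge3$, the function $u_l$ has the same quadratic term as $v_l$ and twice its cubic term. An element $\xi=\sum w_l\otimes v_l$ of $\Xi$ satisfies $\sum w_lv_l=0$ and $\sum w_l\,dv_l=0$. Equivalently,
\begin{equation}\label{eqn:local}
w_1=-\sum_{l\ge3}w_l\partial_xv_l,\qquad w_2=-\sum_{l\ge3}w_l\partial_yv_l,\qquad\sum_{l\ge3}w_lu_l=0 .
\end{equation}

Let $\Xi_\mu=H^0(N_S^\vee(H+A-\mu E))$. It consists of the $\xi\in\Xi$ all of whose coefficients $w_l$ vanish to order at least $\mu$ at every $y_i$. By \eqref{eqn:conormal}, a section of this sheaf over $E_i$ is a tuple of forms $\bar w_l(x,y)$ of degree $\mu$ with
\begin{equation}\label{eqn:leading}
\bar w_1=\bar w_2=0,\qquad\bar w_3x^2+\bar w_4xy+\bar w_5y^2=0 .
\end{equation}
The restriction of $\xi\in\Xi_\mu$ to $E_i$ is the tuple of degree $\mu$ terms of the $w_l$, which we call its {\em leading term} at $y_i$. The restriction sequence and Serre duality give:

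\begin{lem}\label{lem:leading}
If $H^1(N_S((\mu+2)E-C))=0$, then any leading terms at $y_1,\dots,y_m$ satisfying \eqref{eqn:leading} are attained by an element of $\Xi_\mu$. \qed
\end{lem}

\section{Schiffer variations and non-reduced components of $\Hilb^{sc}\PP^n$}\label{sec:schiffer}

\begin{lem}\label{lem:schiffer}
Let $(\cC,\mathcal A)$ be a deformation over $R$ of a smooth curve with a line bundle, $\fp$ a section through a point $p$, and $a\in\fm_R$ an element with $a^2=0$. There is a deformation $(\cC',\cM')$ over $R$ which equals $(\cC,\mathcal A)$ outside $p$, reduces to $(\cC,\mathcal A(\fp))$ modulo $a$, and satisfies $H^0(\mathcal A)\subset H^0(\cM')$.
\end{lem}
\Proof Let $s$ be a local equation of $\fp$, and $\mathbf e$ a local frame of $\mathcal A$. The map $\sigma(f)=f+as^{-1}df/ds$ is an automorphism of $\cO_{\cC,p}[1/s]$. Put $z=\sigma(s)=s+a/s$. We replace the stalks at $p$ by
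$$
\cO_{\cC',p}=\sigma(\cO_{\cC,p}),\qquad\cM'_p=z^{-1}\cO_{\cC',p}\,\mathbf e .
$$
These are flat over $R$ and have the stated reductions. For $f\in\cO_{\cC,p}$ we have
\begin{equation}\label{eqn:schiffer}
f=\sigma(f)-a\,\sigma(df/ds)/z .
\end{equation}
Hence $\mathcal A_p\subset\cM'_p$. \qed

\medskip
We call $(\cC',\cM')$ the {\em Schiffer variation} at $p$ with parameter $a$. Variations at distinct points can be performed simultaneously.

\medskip
\paragraph{\bf Proof of Theorem~\ref{thm:main1}}
Choose a non-empty smooth open subset $Z^\circ\subset Z_{\rm red}$ which meets no other component, on which $h^1(\cO_C(1))$ is constant, and over which the base divisors of $|K_C(-1)|$ form a flat family of degree $m$. For $[C]\in Z^\circ$ write $K_C(-1)=\cO_C(A+P)$, where $P$ is the base divisor. Then $|A|$ defines a non-constant morphism $\varphi$.

We may assume that $P$ is reduced and that $\varphi$ is unramified along $P$. Indeed, this condition is open on $Z^\circ$, so it is enough to find one curve satisfying it. For $P'$ near $P$ in $\Sym^mC$, semicontinuity gives $h^0(A)\le h^0(A+P')\le h^0(A+P)=h^0(A)$. Hence $P'$ is the base divisor of $|A+P'|$, and $h^0(K_C-A-P')$ is constant. The sections embedding $C$ therefore extend to the bundles $\cO_C(K_C-A-P')$. This gives an irreducible family in the Hilbert scheme through $[C]$. Its general member lies in $Z^\circ$ and, as the characteristic is zero, satisfies the condition.

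Let $B=\widehat\cO_{Z^\circ,[C]}$. Since $B$ is reduced and $h^1$ is constant, $B$ is a $\Lambda$-algebra. The base scheme of $\cM$ over $B$ consists of sections $\fp_1,\dots,\fp_m$. Apply Lemma~\ref{lem:schiffer} to $\mathcal A=\cM(-\sum\fp_i)$, with parameter $a_i$ at $\fp_i$, over the Artin quotients of
$$
B'=B[a_1,\dots,a_m]/(a_1^2,\dots,a_m^2).
$$
All sections of $M$ extend to $\cM'$. By (P1), the $n+1$ sections embedding the family over $B$ extend to $\omega_{\cC'}\otimes\cM'^{-1}$. We obtain a homomorphism $\psi:\widehat\cO_{\Hilb\PP^n,[C]}\to B'$ lifting the surjection onto $B$.

The image of $\psi$ contains the image of $\Gamma$, which is that of $\Lambda$. Since $\varphi$ is unramified at $p_i$, formula \eqref{eqn:schiffer} shows that $\fe_{p_i}B'=(a_i)$. So the image of $\psi$ contains a unit multiple of each $a_i$. Thus $\psi$ is surjective on cotangent spaces, and hence surjective. Localizing at the generic point of $\Spec B$, we see that the multiplicity of $Z$ is at least $\operatorname{rank}_BB'=2^m$. \qed

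\section{Obstructed curves and the local structure of $\Hilb^{sc}\PP^n$}\label{sec:obstructed}

In \S\ref{subsec:poles} and \S\ref{subsec:obstructions} we assume the hypotheses of Theorem~\ref{thm:main2} or those of Theorem~\ref{thm:main3}. In particular \eqref{eqn:vanishing} holds.

\subsection{Deformations with poles}\label{subsec:poles}

Choose $w_0\in W$ vanishing at no $y_i$. Choose affine coordinates $x_1,\dots,x_r$ on $\{w_0\ne0\}\subset\PP^r$ such that $x_1,x_2$ are \'etale coordinates on $Y$ at every $y_i$. For a deformation $\cC$ of $C$, let $\cC^\circ$ be the complement of $P$.

The triples $(\cC,\cM,w\mapsto\tilde w)$ of \S\ref{subsec:special} are pro-represented by a power series ring $\Lambda'$ over $\Lambda$. A triple gives sections $\fp_i$ and a morphism $f:\cC^\circ\to\PP^r_R$ deforming the inclusion. By \eqref{eqn:residue}, near $p_i$ we have
\begin{equation}\label{eqn:pole}
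f^*x_j=\gamma_j+\eps_j/z\quad(1\le j\le r),\qquad\fe_iR=(\eps_1,\dots,\eps_r).
\end{equation}
Conversely, data $(\cC,\fp_i,f)$ satisfying \eqref{eqn:pole} define a triple: one glues $f^*\cO(1)$ to $\cO_{\cC}(\fp_i)\,w_0$.

Let $T_i$ be the tangent space of $Y$ at $y_i$. The second fundamental form $\mathrm{II}_i:\Sym^2T_i\to N|_{y_i}$ is given by $\mathrm{II}_i(\tau)(g)=\frac12d^2g(\tau)$ for local equations $g$ of $Y$. An element $\xi\in\Xi$ is a section of $\pi^*N^\vee(H+A)$. Its value at $p_i$ is the conormal vector $\sum v_l(p_i)w_l$, which is $w_1$ in the notation of \eqref{eqn:local}. Define
$$
\theta=(\theta_i):\Xi\longrightarrow\bigoplus_i\fm_i^2/\fm_i^3,\qquad\theta_i(\xi)=w_1\bmod\fm_i^3 .
$$
Up to a non-zero constant, $\theta_i$ is evaluation at $p_i$ followed by the transpose of $\mathrm{II}_i$.

\begin{prop}\label{prop:key}
Consider a triple over $R$.
\begin{enumerate}
\item If $\fe_i^2R=0$ for all $i$, then $f$ factors through a unique deformation $\cY\subset\PP^r_R$ of $Y$.
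\item If $\theta$ is surjective, then $\fe_i^2R=0$ for all $i$.
\end{enumerate}
\end{prop}
\Proof We have $H^j(S,\pi^*N(E))=H^j(Y,N)$. So restriction to $C$ and \eqref{eqn:vanishing} give an isomorphism $H^0(Y,N)\simeq H^0(N|_C(P))$ and an exact sequence
\begin{equation}\label{eqn:H1}
0\to H^1(Y,N)\to H^1(N|_C(P))\to\Xi^\vee .
\end{equation}
In case (1) put $\tilde N=N|_C(P)$. In case (2) let $\tilde N\subset N|_C(2P)$ be the sheaf of sections whose double pole at $p_i$ has its coefficient in the image of $\mathrm{II}_i$. We claim that in both cases
\begin{equation}\label{eqn:comparison}
H^0(Y,N)\simeq H^0(C,\tilde N),\qquad H^1(Y,N)\hookrightarrow H^1(C,\tilde N).
\end{equation}
Only case (2) needs an argument. Consider the composite
$$
\bigoplus\Sym^2T_i\xrightarrow{\ \mathrm{II}\ }N|_C(2P)/N|_C(P)\longrightarrow H^1(N|_C(P))\longrightarrow\Xi^\vee .
$$
By Serre duality it is the transpose of $\theta$, up to non-zero constants on the summands, so it is injective. Hence each $\mathrm{II}_i$ is injective, and $\tilde N/N|_C(P)$ injects into the quotient of $H^1(N|_C(P))$ by $H^1(Y,N)$. With \eqref{eqn:H1} this proves \eqref{eqn:comparison}.

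We now argue by induction on the length of $R$. Let $R\to R/I$ be small. We may assume that $\fe_i^2R\subset I$ for all $i$, and that modulo $I$ the map $f$ factors through a unique deformation $\cY'$ of $Y$. Choose local liftings $\cY_\alpha$ of $\cY'$ over $R$. Their differences form a cocycle in $N\otimes I$. The assignment $g\mapsto f^*g$, for $g$ in the ideal of $\cY_\alpha$, is a local section $\nu_\alpha$ of $N|_C\otimes I$ away from $P$. The coboundary of $(\nu_\alpha)$ is the restriction of that cocycle to $C$.

We show that $\nu_\alpha$ is a section of $\tilde N\otimes I$ at $p_i$. Products of three residues at $p_i$ lie in $\fm_RI=0$. So Taylor's formula and \eqref{eqn:pole} give
\begin{equation}\label{eqn:taylor}
f^*g=g(\gamma)+\frac{dg_\gamma(\eps)}{z}+\frac{d^2g_\gamma(\eps\otimes\eps)}{2z^2}.
\end{equation}
In case (1) the last term is zero, as required. In case (2) the tensor $\eps\otimes\eps$ has entries in $I$. Reducing \eqref{eqn:taylor} modulo $I$, we find that the value of $dg_\gamma(\eps)$ along $\fp_i$ lies in $I$. Its product with each $\eps_j$ is therefore zero. This says that the symmetric tensor $\eps\otimes\eps$ is killed by contraction with every conormal vector of $Y$ at $y_i$. Hence $\eps\otimes\eps\in\Sym^2T_i\otimes I$, and the double pole of $\nu_\alpha$ has coefficient $\mathrm{II}_i(\eps\otimes\eps)$.

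By the injectivity in \eqref{eqn:comparison}, $\cY'$ has a global lifting $\cY$. It gives a global section $\nu\in H^0(\tilde N)\otimes I$. The liftings form a torsor under $H^0(Y,N)\otimes I$, so by \eqref{eqn:comparison} exactly one of them has $\nu=0$. In case (2) we then have $\mathrm{II}_i(\eps\otimes\eps)=0$, and hence $\eps\otimes\eps=0$. \qed

\medskip
Suppose that $f$ maps into a deformation $\cY$ of $Y$, and that \eqref{eqn:pole} holds for $j=1,2$ with $(\eps_1,\eps_2)^2=0$. By Taylor's formula in the \'etale coordinates $x_1,x_2$, it then holds for all $j$, and
\begin{equation}\label{eqn:two}
\fe_iR=(\eps_1,\eps_2).
\end{equation}
The next lemma shows that these two residues can be prescribed.

\begin{lem}\label{lem:lifting}
Suppose that $H^1(N_{C/S})=0$. Let $R\to R/I$ be small and $\cY$ a deformation of $Y$ over $R$. Let $(\cC,\fp_i,f)$ be given over $R/I$, with $f$ mapping into $\cY$ and satisfying \eqref{eqn:pole} for $j=1,2$. Then these data lift to $R$, with arbitrarily prescribed liftings of $\eps_1,\eps_2$ at each $p_i$.
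\end{lem}
\Proof Near $p_i$, lift the curve and the functions $z,\gamma_1,\gamma_2$. As $(x_1,x_2)$ is \'etale on $\cY$, the functions $\gamma_j+\eps_j/z$ determine a local lifting of $f$. Away from $P$, lift $\cC^\circ$ locally as a subscheme of $\cY$. We may choose the covering so that the overlaps avoid $P$. The differences of the local liftings then form a cocycle in $N_{C/Y}\otimes I$. Each local lifting can be changed by any section of $N_{C/Y}\otimes I$; near $p_i$ one changes $\gamma_1,\gamma_2$. Since $N_{C/Y}=N_{C/S}(P)$ has no $H^1$, the local liftings can be made to glue. \qed

\subsection{Obstructions}\label{subsec:obstructions}

Put $D=k[a,b]/(a,b)^2$.

\begin{prop}\label{prop:structure}
\begin{enumerate}
\item $\widehat\cO_{\HF\PP^n,(C,S)}$ is the quotient of $\widehat\cO_{\Hilb\PP^n,[C]}$ by the ideal generated by $\fe$.
\item If $H^1(N_{C/S})=0$, then $\Lambda/\sum\fe_i^2\simeq(\Lambda/\fe)\otimes D^{\otimes m}$, and $\fe_i$ corresponds to the maximal ideal of the $i$-th factor $D$.
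\end{enumerate}
\end{prop}
\Proof (1) Since $H^0(N_S(-C))=0$, the projection $\HF\PP^n\to\Hilb\PP^n$ is injective on tangent spaces at $(C,S)$. So the map of complete local rings is surjective. It remains to show that a deformation $\cC\subset\PP^n_R$ lies on a deformation of $S$ if and only if $\fe R=0$.

Suppose that $\cC$ lies on a deformation $\mathcal S$. Each $(-1)$-curve $E_i$ deforms to a divisor $\mathcal E_i\subset\mathcal S$. The sections of $K_S+C-H\sim A+E$ extend to $\mathcal S$, because $H^1(Y,A)=0$. The extensions vanish on $\mathcal E_i$, where the bundle has degree $-1$. So the base scheme of $\cM$ contains the section $\cC\cap\mathcal E_i$, and $\fe_iR=0$.

Conversely, suppose that $\fe R=0$. Then $f$ extends to an embedding of $\cC$, with $\cM=f^*\cO(1)(\sum\fp_i)$. By Proposition~\ref{prop:key}(1) the image lies on a deformation $\cY$. Let $\mathcal S$ be the blow-up of $\cY$ along the $\fp_i$, with exceptional divisor $\mathcal E$, and lift $\cC$ to $\mathcal S$. The line bundle $\mathcal H=\omega_{\mathcal S/R}(\cC-\mathcal E)\otimes\cO_{\cY}(-1)$ deforms $H$ and restricts to $\mathcal L$ on $\cC$. Since $H^1(S,H)=0$, restriction is an isomorphism $H^0(\mathcal H)\to H^0(\mathcal L)$. Thus the embedding of $\cC$ in $\PP^n_R$ extends to $\mathcal S$.

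(2) Put $\bar\Lambda=\Lambda/\sum\fe_i^2$ and $\bar\Lambda'=\Lambda'\otimes_\Lambda\bar\Lambda$. Fix local equations of the $\fp_i$ on the universal curve. Proposition~\ref{prop:key}(1) and the residues $\eps_1,\eps_2$ at the $p_i$ define a map
$$
\widehat\cO_{\Hilb\PP^r,[Y]}\otimes D^{\otimes m}\longrightarrow\bar\Lambda' .
$$
It is formally smooth by Lemma~\ref{lem:lifting} and \eqref{eqn:two}. (Multiplying $z$ by a unit congruent to $1$ modulo $I$ does not change the residues.) Hence $\bar\Lambda'\simeq(\bar\Lambda'/\fe)\otimes D^{\otimes m}$.

Now $\bar\Lambda'$ is a power series ring over $\bar\Lambda$. Setting its variables to zero, we obtain a section $\Lambda/\fe\to\bar\Lambda'/\fe\to\bar\Lambda'\to\bar\Lambda$ of the quotient map. By faithful flatness, each $\fe_i\bar\Lambda$ has two generators, and $\operatorname{gr}_\fe\bar\Lambda$ is free of rank $3^m$ over $\Lambda/\fe$. The section and the generators define a surjection $(\Lambda/\fe)\otimes D^{\otimes m}\to\bar\Lambda$ of free modules of the same rank. It is an isomorphism. \qed

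\begin{lem}\label{lem:theta}
Under the hypotheses of Theorem~\ref{thm:main2}, $\theta$ is surjective. Under those of Theorem~\ref{thm:main3}, its image is $\bigoplus_i\langle xy,y^2\rangle$.
\end{lem}
\Proof Let $\xi\in\Xi_1$. By \eqref{eqn:leading}, the part $(\bar w_3,\bar w_4,\bar w_5)$ of its leading term at $y_i$ is $\lambda(y,-x,0)+\lambda'(0,y,-x)$ with $\lambda,\lambda'\in k$. The first formula in \eqref{eqn:local} gives $\theta_i(\xi)=-\lambda xy-\lambda'y^2$. By Lemma~\ref{lem:leading}, $\theta(\Xi_1)=\bigoplus\langle xy,y^2\rangle$. If $n=4$, then \eqref{eqn:leading} has no non-zero solution of degree $0$, so $\Xi=\Xi_1$.

In the situation of Theorem~\ref{thm:main2}, the hyperplanes containing $2E_i$ are spanned by the $v_l$ with $l\ge6$. The condition on $3p_i$ therefore allows us to assume $c_6\ne0$. Choose $\xi\in\Xi_0$ whose leading term is $\bar w_6=1$, $\bar w_l=0$ ($l\ne6$) at $y_i$, and is zero at the other points. For $j\ne i$ we have $\theta_j(\xi)\in\langle xy,y^2\rangle$, as above. At $y_i$, the coefficient of $x^3$ in $\sum w_lu_l=0$ gives $[x]w_3=-2c_6$. Hence
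$$
[x^2]w_1=-2[x]w_3-3c_6=c_6\ne0 .
$$
So the image of $\theta$ also contains $x^2$ in the $i$-th summand. \qed

\medskip
\paragraph{\bf Proof of Theorem~\ref{thm:main2}}
By Lemma~\ref{lem:theta} and Proposition~\ref{prop:key}, we have $\fe_i^2=0$ in $\Lambda'$, and hence in $\Lambda$. By \eqref{eqn:two} and faithful flatness, $\fe_i$ has two generators. The statements on local rings now follow from Proposition~\ref{prop:structure} and (P1).

As $\fe$ is nilpotent, every curve near $[C]$ lies on a deformation of $S$. Its residual series has $\dim W\ge3$ sections and at least $m$ base points. So Theorem~\ref{thm:main1} applies to each component through $[C]$. \qed

\subsection{Non-reduced components}\label{subsec:components}

\begin{rmk}\label{rmk:existence}
Suppose that (S1) and (S2) hold. For $\mu\ge0$, Lemma~\ref{lem:line} and the theorem on formal functions give $R^1\pi_*N_S^\vee(H-\mu E)=0$. Let $A$ be a large multiple of an ample divisor on $Y$, and $C$ a general member of $|\pi^*(A+H'-K_Y)-E|$. By Serre vanishing and duality, (S3) holds and $N_S(4E-C)$ and $N_S(3E-C)$ have no $H^0$ and no $H^1$. Moreover the $2$-jet of $C$ at each $y_i$ is general.

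Consequently Theorem~\ref{thm:main2}(1) applies as soon as $3E_i$ is not contained in the span of $2E_i$ for any $i$. This holds, together with (S1) and (S2), for any smooth projective surface $Y$ and any points $y_i$, if $H'$ is sufficiently ample. For $n=4$ the condition on $3p_i$ in Theorem~\ref{thm:main3} is satisfied, since $c_4$ varies with the $2$-jet of $C$. Thus that theorem applies, for example, to the cubic scroll and to quartic del Pezzo surfaces.
\end{rmk}

For the facts on del Pezzo surfaces used below, see \cite[Chap.~8]{Dolgachev}. In degree at least $4$ they are projectively normal and cut out by quadrics.

\begin{lem}\label{lem:delpezzo}
Let $S\subset\PP^n$ be a del Pezzo surface of degree $n\ge5$ containing a line. Then $H^1(N_S^\vee(2H+F))=0$ for every nef divisor $F$.
\end{lem}
\Proof First let $F=0$. If $n=5$, then $S$ is a linear section of the Grassmannian of planes in $k^5$, and $N_S^\vee(2H)$ is the restriction of the universal quotient bundle. Let $U$ be the restriction of the universal subbundle. Then $H^1(N_S^\vee(2H))=H^2(U)=H^0(U)^\vee$, because $U^\vee(K_S)\simeq U$. This group is zero, for otherwise all the planes would share a vector and $S$ would lie in a $\PP^3$.

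In general, by projective normality, the vanishing means that the forms $v\,dv'-v'dv$ span $H^0(\Omega_S(2H))$. We show that this property passes from a del Pezzo surface $S$ to the contraction $Y$ of one line. For $Y$ these forms span a space containing $H^0(\Omega_S(2H))$, and hence containing $H^0(\fm_1^2\Omega_Y(2H'))$. The pairs $(v_0,v_l)$, $1\le l\le5$, and $(v_1,v_2)$ give the basis
$$
dx,\quad dy,\quad d(x^2),\quad d(xy),\quad d(y^2),\quad x\,dy-y\,dx
$$
of $\Omega_Y/\fm_1^2\Omega_Y$. So the forms span $H^0(\Omega_Y(2H'))$. Induction on $n$ settles the case $F=0$.

Now let $F$ be nef. For a suitable presentation of $S$ as a blow-up of $\PP^2$ at at most four points, we have $F\sim a\mathbf l-\sum b_j\mathbf e_j$ with $b_1\ge b_2\ge\dots\ge0$ and $a\ge b_1+b_2+b_3$. Such a class is a sum of classes $\mathbf l$, $\mathbf l-\mathbf e_j$ and $2\mathbf l-\mathbf e_2-\dots-\mathbf e_j$. Each of these is nef and contains a smooth rational curve $G$. Since $N_S^\vee(2H)$ is globally generated, $H^1(G,N_S^\vee(2H+F'+G)|_G)=0$ for every nef $F'$. Adding the curves $G$ one at a time proves the lemma. \qed

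\medskip
\paragraph{\bf Proof of Corollary~\ref{cor:delpezzo}}
Condition (S1) is standard, and (S2) follows from Lemma~\ref{lem:line}. Put $F=C+3K_S-3E$. Then $F.E_i=1$, so $F+E=\pi^*F'$ with $F'$ nef. Hence $A=-K_Y+F'$ is very ample and has no higher cohomology. The class $C=H+\pi^*(F'-2K_Y)$ is very ample, so (S3) holds. We have $H^1(N_S(3E-C))^\vee=H^1(N_S^\vee(2H+F))=0$ by Lemma~\ref{lem:delpezzo}. The sheaf $N_S(3E-C)$ embeds in a sum of copies of $\cO_S(-H-F)$, so it has no sections.

On a quintic del Pezzo surface, $-K_S-2E_i$ is the sum of the three lines meeting $E_i$. For $n>5$ we blow up general points and push this divisor forward. In all cases some hyperplane contains $2E_i$ but not $3E_i$. Since $p_i$ is a general point of $E_i$, this hyperplane does not contain $3p_i$.

Finally $H^1(N_{C/S})=0$, and $\HF\PP^n$ is smooth of dimension $d+g+n^2+9$ at $(C,S)$, by \cite[Lemma~2.3]{Nasu1}. Theorem~\ref{thm:main2}(2) gives the result. \qed

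\subsection{An obstruction of order three}\label{subsec:third}

We now assume the hypotheses of Theorem~\ref{thm:main3}. The hyperplanes containing the tangent plane at $p_i$ are spanned by $v_4$ and $v_5$. So the condition on $3p_i$ says that $(c_4,c_5)\ne(0,0)$.

A rational surface has $H^2(\cO)=H^2(T)=0$. The Euler sequences therefore show that $N_S$ and $N$ have no higher cohomology. In particular $\HF\PP^4$ is smooth at $(C,S)$, and $\Lambda/\fe$ is regular. Moreover
$$
H^1(N_C)=H^1(N_S|_C)=H^2(N_S(-C))=\Xi^\vee,
$$
where the last equality holds because $N_S^\vee|_E$ has no sections. By (P2), $\Xi$ is the kernel of the linear part of $\Phi$. Let $\Gamma_1$ be the quotient of $\Gamma$ by the image under $\Phi$ of a complement of $\Xi$ in $W\otimes V$. It is regular, and
$$
\Lambda=\Gamma_1/(\Phi(\xi):\xi\in\Xi)
$$
is a minimal presentation. Let $T$ be its tangent space. By Propositions~\ref{prop:key}(1) and \ref{prop:structure}(2), the residues define a surjection $T\to\bigoplus T_i$, $\alpha\mapsto(\eps^{(i)})$, whose kernel is the tangent space of $\Lambda/\fe$.

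\begin{lem}\label{lem:quadratic}
The quadratic term of $\Phi(\xi)$ on $T$ is $\sum_i\lambda_i\,\theta_i(\xi)(\eps^{(i)})$, with non-zero constants $\lambda_i$ independent of $\xi$.
\end{lem}
\Proof For $\alpha\in T$, the map $f$ factors through a first order deformation of $Y$. This lifts to $k[t]/(t^3)$, as $H^1(Y,N)=0$. Lift $f$ by Lemma~\ref{lem:lifting}, and define $\cM$ by gluing $f^*\cO(1)$ to $\cO_{\cC}(\fp_i)w_0$. Each $w\in W$ extends to the rational section $f^*w$ of $\cM$. Its only polar term at $p_i$ is $\frac12t^2\,d^2(w/w_0)(\eps^{(i)}\otimes\eps^{(i)})z^{-2}w_0$, the derivatives being taken in $x_1,x_2$. Pairing with the $v_l$ as in (P3) gives the formula. \qed

\medskip
Let $\sigma_i\in T$ be the Schiffer variation at $p_i$, formed with the parameter $s=x|_C$ and the frame of $A$ chosen in \S\ref{subsec:adjoint}. By \eqref{eqn:schiffer}, its residue at $p_i$ spans the tangent line of $C$, and its other residues vanish. By Lemmas~\ref{lem:theta} and \ref{lem:quadratic}, {\em every vector $\sum a_i\sigma_i$ lifts to $k[t]/(t^3)$.}

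For $\xi\in\Xi_2$ we have $\theta(\xi)=0$, so $\Phi(\xi)$ has order at least three in $\Gamma_1$. Let $c^{(i)}$ be the linear form on $\fm_i^2/\fm_i^3$ taking $x^2,xy,y^2$ to $c_3,c_4,c_5$. Let $w_3^{(i)}$ be the coefficient $w_3$ of $\xi$ in the basis adapted to $y_i$.

\begin{lem}\label{lem:cubic}
For $\xi\in\Xi_2$, the cubic term of $\Phi(\xi)$ takes the value $\pm\sum_ic^{(i)}(w_3^{(i)})\,a_i^3$ on $\sum a_i\sigma_i$.
\end{lem}
\Proof Lift $\sum a_i\sigma_i$ to a triple over $k[t]/(t^3)$, and lift $(\cC,\cM)$ further to $k[t]/(t^4)$. Over the affine curve $C\setminus P$ we trivialize $(\cC,\cM)$, extending the trivialization that the Schiffer variation has by construction. There a section $w$ extends as $w+t^2\nu(w)$ with $\nu(w)\in H^0(C\setminus P,A)$.

Near $p_i$ we drop the index $i$ and regard sections on $C$ as power series in $s$. Put $e=-ta/z$. There is a formal parameter $z$ on $\cC$ with $s=z+e+O(t^2)$, and $\cM$ is generated by $u/z$ for a unit $u=1+O(t^2)$ of the Laurent series ring. The section $w$ extends locally as $u\,\delta(w)$, where
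$$
\delta(w)=w(z)+e\,w'(z)+t^2\delta_2(w),\qquad\delta_2(w)\in z^{-1}k[[z]].
$$
The two extensions agree modulo $t^3$. Put $\rho_i(w)=[z^{-1}]\delta_2(w)$.

Let $\eta=\sum w_l\otimes v_l$ be any element of $H^0(\pi^*N^\vee(A+H+E))\subset W\otimes H^0(H')$. Pair the differences of the two extensions of the $w_l$ with the forms $v_l(s)\,ds$, and add the residues. We have $\sum w_lv_l=0$, and the rational form $\sum\nu(w_l)v_l$ has total residue zero. So the result is
$$
\Psi(\eta)=\sum_i\Res_{p_i}\ u\sum_l\delta(w_l)\,v_l(s)\,ds .
$$
By construction $\Psi(\eta)\equiv0\bmod t^3$. If $\eta\in\Xi$, then $\Psi(\eta)$ is the value of $\pm\Phi(\eta)$, by (P3).

Write $\sum w_l(z)v_l(s)=(z-s)^2b(z,s)$. Since $(s-z-e)^2=0$ modulo $t^4$, we have $\sum(w_l(z)+ew_l'(z))v_l(s)=-e^2b+e^3\partial_zb$. Hence
\begin{equation}\label{eqn:Psi}
\Psi(\eta)=\sum_i\Res_{p_i}\Bigl(-e^2b+e^3\partial_zb+t^2\sum_l\delta_2(w_l)v_l(s)\Bigr)ds .
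\end{equation}

{\em Step 1.} We claim that if $w\in W$ vanishes doubly at every $y_j$, then
\begin{equation}\label{eqn:rho}
\rho_i(w)=a_i^2\bigl([z^3]w+c^{(i)}(w)\bigr).
\end{equation}
Since $H^1(\pi^*N^\vee(A+H))=0$, we can choose $\eta$ of the form $w\otimes v_0+\sum_{l=1}^5w_l\otimes v_l$. The coefficient of $t^2$ in \eqref{eqn:Psi} then gives
$$
\rho_i(w)=\sum_ja_j^2\,[z]\,b^{(j)}(z,z),
$$
where $b^{(j)}$ is the series $b$ at $p_j$.

At $y_i$ the first two formulas of \eqref{eqn:local} hold for $\eta$, and the third becomes $w=\sum_{l\ge3}w_lu_l$. We have $b(z,z)=\frac12\sum w_l(z)v_l''(z)$. Here $v_1''=0$, while $v_2''$ and $w_2$ both vanish at $0$. Thus
$$
[z]\,b(z,z)=[z]w_3+3\sum_{l\ge3}c_lw_l(0),\qquad[z^3]w=[z]w_3+2\sum_{l\ge3}c_lw_l(0).
$$
The quadratic term of $w$ is $w_3(0)x^2+w_4(0)xy+w_5(0)y^2$. So $[z]\,b^{(i)}(z,z)=[z^3]w+c^{(i)}(w)$.

At $y_j$, $j\ne i$, subtract an element of $V$ from $v_0$ to obtain a section $v_6\in\fm_j^3$. The same calculation applies with $3\le l\le6$, with $w_6=w$ and with $\sum w_lu_l=0$. It gives $[z]\,b^{(j)}(z,z)=\sum c_lw_l(0)$. The quadratic terms of $\sum w_lu_l=0$ show that $w_3,w_4,w_5$ vanish at $y_j$, and so does $w_6$. This proves \eqref{eqn:rho}.

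{\em Step 2.} Take $\eta=\xi\in\Xi_2$. Then $b$ is divisible by $sz^2$, say $b=sz^2(\kappa+\cdots)$. Comparing coefficients of $z^2s^3$, and using $w_2\in\fm_i^3$, we find $\kappa=\sum_{l\ge3}c_l[z^2]w_l$. The coefficient of $z^5$ in $\sum w_lu_l=0$ then gives $[z^3]w_3=-2\kappa$.

Modulo $t^2$ we have $s\,ds=z\,dz$ and $s^2ds=(z^2-ta)\,dz$, and $s^jds$ is divisible by $z\,dz$ for $j\ge3$. Hence the three terms of \eqref{eqn:Psi} have residues $0$, $-2\kappa a^3t^3$ and $-a\rho_i(w_3)t^3$ at $p_i$. By \eqref{eqn:rho} their sum is
$$
\bigl(-2\kappa+2\kappa-c^{(i)}(w_3)\bigr)a^3t^3=-c^{(i)}(w_3)\,a^3t^3 .
$$
\qed

\medskip
\paragraph{\bf Proof of Theorem~\ref{thm:main3}}
The vectors $\sigma_i$ lift to the second order and have non-zero residues. With (P1) and Proposition~\ref{prop:structure}(1), this proves (1).

For (2), choose a subspace $T'\subset T$ which contains the $\sigma_i$ and maps isomorphically to $\bigoplus T_i$. On $T'$ take coordinates $a_i,b_i$ proportional to the $x$- and $y$-components of $\eps^{(i)}$. Choose parameters $t_1,\dots,t_q$ of $\Gamma_1$ whose differentials cut out $T'$. Then $k[[t_1,\dots,t_q]]\simeq\Lambda/\fe$.

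Consider the initial forms of the equations of $\Lambda/(t_1,\dots,t_q)$. By Lemmas~\ref{lem:theta} and \ref{lem:quadratic} they include $a_ib_i$ and $b_i^2$. Since $(c_4,c_5)\ne0$, there is a linear form $h(x,y)$ with $c^{(i)}(hy)\ne0$. By Lemma~\ref{lem:leading}, some $\xi\in\Xi_2$ has leading term $(\bar w_3,\bar w_4,\bar w_5)=h\cdot(y,-x,0)$ at $y_i$ and zero leading term at the other points. By Lemma~\ref{lem:cubic}, the initial form of $\Phi(\xi)$ is a non-zero multiple of $a_i^3$ modulo $(b_1,\dots,b_m)$.

So, for the reverse lexicographic order with the $b_j$ last, the leading monomials include $a_ib_i$, $b_i^2$ and $a_i^3$. Therefore $\Lambda/(t_1,\dots,t_q)$ has length at most $4^m$, and $\Lambda$ is generated by at most $4^m$ elements as a module over $k[[t_1,\dots,t_q]]$. Thus $\fe$ is a minimal prime, and $\Lambda_\fe$ has length at most $4^m$. Its length is at least $3^m$ by Proposition~\ref{prop:structure}(2). We conclude by (P1) and Proposition~\ref{prop:structure}(1). \qed

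\begin{rmk}\label{rmk:correction}
For a quartic del Pezzo surface and $m=1$, \cite[Theorem~4.4(2)]{Nasu1} states that every first order deformation of a general $C$ not coming from $\HF\PP^4$ has non-zero primary obstruction. In the range of Theorem~\ref{thm:main3}, the Schiffer variation is an exception. In the notation of \cite{Nasu1}, the proof ends by pairing $\mathbf t|_E\cup\beta'_E\in H^1(\cO_E(-3))$ with a linear form vanishing at $C\cap E$. For fixed $C$ this pairing is a linear function of $\beta'_E\in k^2$, so it vanishes in one direction. Lemma~\ref{lem:cubic} supplies the missing obstruction, under our stronger vanishing hypothesis.
\end{rmk}

\end{document}
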